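# Exact controllability of hyperbolic PDE–ODE networks with cone-constrained boundary inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we characterize the networks of linear first-order hyperbolic PDEs and ODEs that can be steered between arbitrary states by boundary inputs with values in a convex cone, for instance by nonnegative inputs. The topology, the number of actuators and the ratios of the transport times are arbitrary. Assume that the network is controllable with free inputs. For bounded states, Brammer's finite-dimensional test on real eigenvectors, completed by a condition on the boundary couplings, is necessary and sufficient. For states in $L^p$ with $p<\infty$, and in particular in the energy space, it is not sufficient. The difference equation that carries the singularities must pass the same test, and we prove that nothing more is needed. The proof is constructive and relies on a time-delay representation of the network. We also treat convex input sets and semilinear terms, and give three examples.

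## I. Introduction

Networks of first-order hyperbolic equations, possibly coupled with ODEs, describe transmission lines, open channels, gas pipes and vibrating strings [1], [2]. Their actuators often work in **one direction only**: a cable pulls but cannot push, and an injection pump cannot remove fluid. When such an actuator is idle at the equilibrium, the input is confined to a cone, and the constraint persists for arbitrarily small data.

Exact controllability has been studied at length for free inputs. Systems actuated at one end are treated in [3]–[6] (see the survey [7]), networks of strings in [2], and underactuated systems without in-domain cross couplings in [8]. The resulting controls have no prescribed sign.

For ODEs, the effect of a sign constraint was determined by Saperstone and Yorke [9] and by Brammer [10]. Let $\mathcal C$ be a closed convex cone with nonempty interior. The system $\dot X=AX+GU$ is controllable with $U(t)\in\mathcal C$ if and only if $(A,G)$ is controllable and $A^T$ has no **real eigenvector** $\zeta$ with $\zeta^TGv\le0$ for all $v\in\mathcal C$. A discrete-time version is given in [11]. Korobov and Son [12], [13] extended this type of criterion to Banach spaces with bounded input operators, and Son [14] considered the approximate controllability of heat and retarded equations. These results do not cover exact boundary control in the energy space. There, the input operator is unbounded and the cone of admissible inputs has empty interior.

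More recently, the states reached by nonnegative boundary inputs were studied in [15], with applications to flows on networks. In [16], reachability under conic constraints is reduced, for bounded input operators, to a dual inequality that must then be checked for each system. The closest work is that of Pighin and Zuazua [17]. They steer the wave equation with nonnegative controls between steady states generated by strictly positive inputs and, when the energy is coercive, between states lying on sufficiently regular trajectories. These are sufficient conditions for particular pairs of states. To our knowledge, no counterpart of Brammer's theorem was available for hyperbolic boundary control systems, and it was not known when all finite-energy states can be connected.

In this paper, we give a **necessary and sufficient condition** in every $L^p$, $1\le p\le\infty$. As in Brammer's theorem, it is stated relative to controllability with free inputs. For $p=\infty$, it has the same form as in finite dimension. For $p<\infty$, a **new obstruction** appears, which the eigenvalues of the system do not detect. For instance, a string attached to a wall by a spring and pulled at its other end can be steered between all Lipschitz states, but a generic finite-energy state can never be brought to rest. If the spring is replaced by a clamp, all finite-energy states can be connected.

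Section II presents the system and the criterion. Section III derives a time-delay representation, which we use in Section IV to construct the controls. Necessity is proved in Section V. Section VI contains examples, and Section VII lists the questions that remain.

### A. Notations

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for $L^p$ norms, $\delta_s$ for the Dirac mass at $s$, and $C$ for constants that may change from line to line. The Laplace transform of a compactly supported measure $f$ is $\hat f(s)=\int e^{-st}f(dt)$.

Let $\mathcal M$ be the set of real measures $f=f^{\rm a}+f^{\rm c}$ on $\mathbb R$, where $f^{\rm a}$ is a finite combination of Dirac masses and $f^{\rm c}$ has a bounded, compactly supported density. It is a commutative algebra under convolution, and $(f*h)^{\rm a}=f^{\rm a}*h^{\rm a}$. Minors of matrices over $\mathcal M$ are computed in this algebra.

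## II. System under consideration

### A. Network with constrained inputs

For $x\in[0,1]$, we consider

$$\partial_ty(t,x)+\Lambda(x)\partial_xy(t,x)=\Sigma(x)y(t,x),\tag{1}$$

$$y^{\rm in}(t)=Ky^{\rm out}(t)+HX(t)+BU(t),\tag{2}$$

$$\dot X(t)=AX(t)+Ey^{\rm out}(t)+GU(t).\tag{3}$$

Here $y\in\mathbb R^n$, $X\in\mathbb R^d$ (the case $d=0$ is allowed), and $U\in\mathbb R^m$ is the **control input**. The matrix $\Lambda=\mathrm{diag}(\lambda_i)$ is Lipschitz, no $\lambda_i$ vanishes, and $\Sigma\in L^\infty$. The other matrices are constant. Denoting by $\Pi_\pm$ the projections on the components with positive and negative speeds, we set

$$y^{\rm in}=\Pi_+y(\cdot,0)+\Pi_-y(\cdot,1),\qquad y^{\rm out}=\Pi_-y(\cdot,0)+\Pi_+y(\cdot,1).$$

A finite network takes this form once its edges are rescaled to $[0,1]$.

Let $\phi_i(x)=\int_0^x dr/\lambda_i(r)$. The transport times are $\tau_i=|\phi_i(1)|$, and $\tau=\mathrm{diag}(\tau_i)$. The travel time from the inflow end to $x$ is $\theta_i(x)=\phi_i(x)$ if $\lambda_i>0$, and $\theta_i(x)=\phi_i(x)+\tau_i$ otherwise.

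The state is $w=(y,X)\in\mathcal X_p=L^p(0,1;\mathbb R^n)\times\mathbb R^d$, and solutions are understood along the characteristics. We use the standard well-posedness theory (see [5, Lemma 3.2] and [18, Appendix A]; the fixed-point argument is the same for every $p$ and with the ODE). For $w^0\in\mathcal X_p$ and $U\in L^p(0,T)$, there is a unique solution. It belongs to $C([0,T];\mathcal X_1)$ and satisfies

$$\sup_{t\le T}\|w(t)\|_{\mathcal X_p}+\|y^{\rm in}\|_p+\|y^{\rm out}\|_p\le C\big(\|w^0\|_{\mathcal X_p}+\|U\|_p\big).\tag{4}$$

For $p=\infty$, bounded source terms may be added to (1)–(3), with the corresponding estimate. Equation (1) alone is well posed forward in time given $y^{\rm in}$, and backward in time given $y^{\rm out}$.

The system is **controllable in $L^p$** if, for some $T$, any two states of $\mathcal X_p$ are connected in time $T$ by an input $U\in L^p(0,T)$. It is **$\mathcal C$-controllable in $L^p$** if one can moreover choose $U(t)\in\mathcal C$ almost everywhere.

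### B. Structural assumptions

**Assumption 1.** *We have $\Sigma_{ii}=0$. For $i\ne j$, either $\Sigma_{ij}=0$, or $\lambda_i(x)\ne\lambda_j(x)$ for all $x\in[0,1]$.*

The first part is a normalization, obtained by multiplying $y_i$ by $\exp(-\int_0^x\Sigma_{ii}/\lambda_i)$. The second part is the usual non-resonance condition [19], [6]. It holds when the system on each edge is strictly hyperbolic.

**Assumption 2.** *The set $\mathcal C\ne\mathbb R^m$ is a closed convex cone with nonempty interior.*

The interior can always be made nonempty by restricting the input to the span of $\mathcal C$. We denote by $\mathcal C^\circ=\{e: e^Tv\le0\ \ \forall v\in\mathcal C\}$ the polar cone, and we measure the margin of an input by

$$\rho(v)=\min\{-e^Tv:\ e\in\mathcal C^\circ,\ |e|=1\}.\tag{5}$$

This function is $1$-Lipschitz, positively homogeneous and superadditive. Moreover, $\mathcal C=\{\rho\ge0\}$ and $\mathrm{int}\,\mathcal C=\{\rho>0\}$.

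### C. Toward a constrained design

Let $\Phi(s)$ be the value at $x=1$ of the solution of $\Lambda Z'=(\Sigma-s\,\mathrm{Id})Z$, $Z(0)=\mathrm{Id}$. Set $\Phi^{\rm in}=\Pi_++\Pi_-\Phi$ and $\Phi^{\rm out}=\Pi_-+\Pi_+\Phi$. The eigenvalues of (1)–(3) are the zeros of $\det\Delta$, where

$$\Delta(s)=\begin{pmatrix}\Phi^{\rm in}(s)-K\Phi^{\rm out}(s)&-H\\-E\Phi^{\rm out}(s)&s\,\mathrm{Id}-A\end{pmatrix}.\tag{6}$$

We introduce three conditions.

- **(C1)** $\ \mathrm{Ran}\,\Delta(\sigma)+\binom BG\mathcal C=\mathbb R^{n+d}$ for all $\sigma\in\mathbb R$.
- **(C2)** $\ \mathrm{Ran}\,K+B\mathcal C=\mathbb R^n$.
- **(C3)** $\ \mathrm{Ran}(\mathrm{Id}-Ke^{-\sigma\tau})+B\mathcal C=\mathbb R^n$ for all $\sigma\in\mathbb R$.

By Lemma 2 in the Appendix, (C1) is Brammer's test. Condition (C2) corresponds to the test at the eigenvalue zero in discrete time [11]. Condition (C3) is Brammer's test for the **principal part**, obtained by deleting $\Sigma$ and the ODE. For $\mathcal C=\mathbb R_+$, the three conditions say that $\Delta(\sigma)$, $K$ and $\mathrm{Id}-Ke^{-\sigma\tau}$ are invertible.

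We will prove that a controllable system is $\mathcal C$-controllable in $L^\infty$ if and only if (C1) and (C2) hold, and in $L^p$, $p<\infty$, if and only if all three conditions hold (Theorem 2). We call **loop** an input that steers the zero state to itself. Adding a loop to a control does not change the final state, which suggests the following strategy.

1. We rewrite the system as a convolution equation over $\mathcal M$, whose solutions generate loops.
2. For each growth rate $\sigma\in[-\infty,+\infty]$, we find a generator that points into $\mathcal C$ at this rate.
3. We let the rate decrease slowly from large positive to large negative values. This gives a bounded loop with a positive margin.
4. We modulate such a loop by a weight that is almost invariant under the delays, so as to dominate a given unbounded input.
5. We use the same weight as a test function to show that (C3) is necessary.

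## III. Time-delay representation

### A. Integral transformation

Expressing the state through shifted boundary values and distributed terms, and using this expression to plan trajectories, is a known technique. It appears in flatness-based designs [20], [21], in the reduction to difference equations of [22], and in the transformations with delayed boundary traces and the feedforward tracking laws of [23]. We need a version with general boundary couplings and precise support information. We look for solutions of (1) in the form

$$y_i(t,x)=z_i(t-\phi_i(x))+\sum_k\int_{\mathbb R}F_{ik}(x,s)\,z_k(t-s)\,ds.\tag{7}$$

Let $\tau_+$ and $\tau_-$ be the sums of the $\tau_i$ over the positive and the negative speeds.

**Property 1.** *There is a bounded, compactly supported kernel $F$ such that, for every $z\in L^p_{\rm loc}(\mathbb R)$, the function (7) solves (1) on $\mathbb R\times[0,1]$, with $y(\cdot,0)=z$ and $y(\cdot,1)=Y*z$. Here*

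$$Y=\mathrm{diag}(\delta_{\phi_i(1)})+F(1,\cdot)\in\mathcal M^{n\times n}.$$

*Moreover, $\hat Y=\Phi$, and every minor of $Y$ is supported in $[-\tau_-,\tau_+]$.*

*Proof.* Along the characteristics, equation (1) with $y(\cdot,0)=z$ reads

$$y_i(t,x)=z_i(t-\phi_i(x))+\sum_j\int_0^x\frac{\Sigma_{ij}(r)}{\lambda_i(r)}\,y_j\big(t-\phi_i(x)+\phi_i(r),r\big)\,dr.$$

The function (7) satisfies this equation if

$$F_{ik}(x,s)=F^0_{ik}(x,s)+\sum_j\int_0^x\frac{\Sigma_{ij}(r)}{\lambda_i(r)}F_{jk}\big(r,s-\phi_i(x)+\phi_i(r)\big)\,dr.\tag{8}$$

Here $F^0_{ik}(x,\cdot)$ is the image of the measure $\Sigma_{ik}(r)\,dr/\lambda_i(r)$ on $[0,x]$ under $r\mapsto\phi_i(x)-\phi_i(r)+\phi_k(r)$. If $\Sigma_{ik}\ne0$, the derivative of this map is bounded away from zero by Assumption 1. Hence $F^0$ is a bounded function. The $j$-th term of the Neumann series of (8) is bounded by $C^{j+1}x^j/j!$ and supported in $|s|\le x\|\Lambda^{-1}\|_\infty$. This gives $F$. Taking $z(t)=e^{st}z_0$ shows that $\hat Y=\Phi$.

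The $k$-th exterior power $Z_k$ of the fundamental matrix solves $Z_k'=(-sD_k+N_k)Z_k$. The matrix $N_k(x)$ is bounded and independent of $s$. The matrix $D_k(x)$ is diagonal, with entries $\sum_{i\in I}1/\lambda_i(x)$, $|I|=k$. These entries lie between $\sum_{\lambda_i<0}1/\lambda_i$ and $\sum_{\lambda_i>0}1/\lambda_i$. By Grönwall's inequality, every minor of $\Phi(s)$ is bounded by $Ce^{\tau_-\mathrm{Re}\,s}$ for $\mathrm{Re}\,s\ge0$, and by $Ce^{-\tau_+\mathrm{Re}\,s}$ for $\mathrm{Re}\,s\le0$. The Paley–Wiener–Schwartz theorem gives the support. ∎

### B. Convolution system

We take $W=(y^{\rm in},y^{\rm out},X,U)$ as the unknown. The traces at the two ends are then $z^0=\Pi_+y^{\rm in}+\Pi_-y^{\rm out}$ and $z^1=\Pi_-y^{\rm in}+\Pi_+y^{\rm out}$.

For $c\in\mathbb R$, let $k_c(t)=e^{ct}\mathbf 1_{[0,1]}(t)$, so that $k_c'=\delta_0-e^c\delta_1+ck_c\in\mathcal M$. With $D=\Pi_+\delta_0-\Pi_-\mathrm{diag}(\delta_{\tau_i})$, consider

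$$D*(z^1-Y*z^0)=0,\tag{9}$$

$$y^{\rm in}-Ky^{\rm out}-HX-BU=0,\tag{10}$$

$$k_c'*X-k_c*(AX+Ey^{\rm out}+GU)=0.\tag{11}$$

We write these equations as $P_c*W=0$, where $P_c$ has $2n+d$ rows and entries in $\mathcal M$. The atomic parts of the left-hand sides of (9) and (11) are

$$y_i^{\rm out}-\delta_{\tau_i}*y_i^{\rm in}\quad(1\le i\le n),\qquad(\delta_0-e^c\delta_1)*X.\tag{12}$$

Up to signs, the maximal minors of the block (9) are $\delta_{\tau_-}$ and the minors of $Y$ shifted by $\tau_-$. They are supported in $[0,\tau_-+\tau_+]$ by Property 1. The entries of (10) are supported at $0$, and those of (11) in $[0,1]$. By Laplace expansion, **all maximal minors of $P_c$ are supported in $[0,R]$**, where $R=\sum_i\tau_i+d$.

We call **generator** a vector $W\in\mathcal M^{2n+d+m}$ such that $P_c*W=0$ for some $c$.

**Property 2.** *Let $W$ be a generator with input component $U$. Let $\nu\in L^p(\mathbb R)$ be scalar and compactly supported, and assume that $W*\nu$ vanishes outside $[-L,L]$. Then $U*\nu\in L^p$ is a loop on $[-L,L]$.*

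*Proof.* The function $W*\nu\in L^p$ satisfies (9)–(11). Taking Laplace transforms, we may cancel $k_c$ in (11), which gives (3). Hence the component $X$ is continuous and vanishes at $\pm L$.

Define $y$ by (7) with $z=z^0$. By (9), its traces are $y^{\rm in}$ and $y^{\rm out}$, so we have a solution of (1)–(3), which vanishes for large $|t|$. Since $y^{\rm in}=0$ for $t<-L$, forward uniqueness gives $y(-L,\cdot)=0$. Since $y^{\rm out}=0$ for $t>L$, backward uniqueness gives $y(L,\cdot)=0$. ∎

### C. Generators pointing into the cone

**Property 3.** *Assume (C1) and (C2). There are generators $W_\sigma$, $\sigma\in[-\infty,+\infty]$, supported in $[-R,R]$, whose input components $U_\sigma$ satisfy the following.*

1. *$W_{+\infty}$ is supported in $[0,R]$, $W_{-\infty}$ is supported in $[-R,0]$, and $U_{\pm\infty}(\{0\})\in\mathrm{int}\,\mathcal C$.*
2. *$\hat U_\sigma(\sigma)\in\mathrm{int}\,\mathcal C$ for every $\sigma\in\mathbb R$.*

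*If (C3) also holds, there is a second family that satisfies item 1 and $\widehat{U^{\rm a}_\sigma}(\sigma)\in\mathrm{int}\,\mathcal C$ for every $\sigma\in\mathbb R$.*

*Proof.* We apply Lemma 3 in the Appendix to four algebra homomorphisms $\chi$. In each case, we check that $\chi(P_c)$ has full row rank and that its kernel contains a vector with $U\in\mathrm{int}\,\mathcal C$. The lemma then gives a generator whose entries are linear combinations of maximal minors, which yields the supports.

*Finite $\sigma$, first family.* Take $\chi(f)=\hat f(\sigma)$ and $c=0$. We have $\hat k_0(\sigma)>0$, and $\hat D(\sigma)$ is invertible. The rows (9) give $z^1=\Phi(\sigma)z^0$, and the other rows become $\Delta(\sigma)(z^0,X)=\binom BGU$. We conclude by (C1) and Lemma 2.

*Finite $\sigma$, second family.* Take $\chi(f)=\widehat{f^{\rm a}}(\sigma)$ and $c\ne\sigma$. By (12), the rows give $y^{\rm out}=e^{-\sigma\tau}y^{\rm in}$, $X=0$ and $(\mathrm{Id}-Ke^{-\sigma\tau})y^{\rm in}=BU$. We conclude by (C3) and Lemma 2.

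*Case $\sigma=+\infty$.* The entries of $P_0$ belong to the subalgebra of measures whose atomic part is supported in $[0,\infty)$. On this subalgebra, $\chi(f)=f(\{0\})$ is multiplicative. The rows give $y^{\rm out}=0$, $X=0$ and $y^{\rm in}=BU$. They are independent and leave $U$ free.

*Case $\sigma=-\infty$.* Convolve the $i$-th row of (9) with $\delta_{-\tau_i}$, and the rows of (11) with $\delta_{-1}$. The kernel of $P_0$ is unchanged, and the maximal minors are now supported in $[-R,0]$. The atomic parts of the entries are supported in $(-\infty,0]$, so $\chi(f)=f(\{0\})$ is again multiplicative. The rows give $y^{\rm in}=0$, $X=0$ and $Ky^{\rm out}+BU=0$. We conclude by (C2) and Lemma 2. ∎

## IV. Constrained control design

### A. Sweeping the growth rates

Poincaré showed that a real polynomial without nonnegative roots has a nonzero multiple with nonnegative coefficients. Extensions to several variables and to scalar convolutions can be found in [24]–[26]. The following lemma is a cone-valued statement of this kind, with a margin on the whole support. Its proof can be compared with the staircase method of [17], which moves along steady states. Here we move along real exponentials.

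**Lemma 1.** *Let $\mu_\sigma$, $\sigma\in[-\infty,+\infty]$, be $\mathbb R^m$-valued measures supported in $[-R,R]$, with $\hat\mu_\sigma(\sigma)\in\mathrm{int}\,\mathcal C$ for finite $\sigma$. Assume that $\mu_{+\infty}$ and $\mu_{-\infty}$ are supported in $[0,R]$ and $[-R,0]$, and that $v_\pm=\mu_{\pm\infty}(\{0\})\in\mathrm{int}\,\mathcal C$.*

*Then there is a finite set $J\ni\pm\infty$ with the following property. For every sufficiently large $L$, there are bounded scalar functions $\nu_j$, $j\in J$, such that*

$$\rho\Big(\sum_{j\in J}(\mu_j*\nu_j)(t)\Big)\ge1\qquad\text{for }|t|\le L.$$

*The functions $\nu_{+\infty}$ and $\nu_{-\infty}$ are supported in $[-L,L-R]$ and $[-L+R,L]$. The others are supported in $[-L+R,L-R]$.*

*Proof.* Let $2b=\min\rho(v_\pm)$. By dominated convergence, there is $S\ge4$ such that

$$\int_{s\ne0}e^{-(S-3)|s|}\,|\mu_{\pm\infty}|(ds)\le b.$$

Hence $\rho(\hat\mu_{\pm\infty}(\sigma))\ge b$ whenever $\pm\sigma\ge S-3$. We cover $[-S,S]$ by the relatively open sets $O_{+\infty}=(S-3,S]$, $O_{-\infty}=[-S,3-S)$ and

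$$O_j=\{\sigma:\ |\sigma|<S-2,\ \rho(\hat\mu_j(\sigma))>0\},\qquad|j|\le S-3.$$

Let $(\omega_j)_{j\in J}$ be a continuous partition of unity on $[-S,S]$ subordinate to a finite subcover, and extend it by zero. On $[S-2,S]$, we have $\omega_{+\infty}=1$ and the other functions vanish. The symmetric statement holds on $[-S,2-S]$.

Set $\varepsilon=S/L$, assume $\varepsilon R\le1$, and define

$$\nu_j(t)=\omega_j(-\varepsilon t)\,e^{-\varepsilon t^2/2}.$$

These functions have the announced supports. For $|t|\le L$ and $\sigma=-\varepsilon t\in[-S,S]$, we have

$$e^{\varepsilon t^2/2}\sum_j(\mu_j*\nu_j)(t)=\sum_j\int\omega_j(\sigma+\varepsilon s)\,e^{-\sigma s-\varepsilon s^2/2}\,\mu_j(ds).\tag{13}$$

Suppose first that $|\sigma|\le S-1$. Then $\sigma+\varepsilon s\in[-S,S]$, and the right-hand side of (13) converges uniformly to $\sum_j\omega_j(\sigma)\hat\mu_j(\sigma)$ as $\varepsilon\to0$. The margin of this limit is continuous and positive, hence bounded below.

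Suppose now that $S-1\le\sigma\le S$. Only $j=+\infty$ contributes to (13). The atom at $0$ gives $v_+$, and the remaining integral has norm at most $b$. The margin is therefore at least $b$. The case $-S\le\sigma\le1-S$ is symmetric.

For large $L$, the margin of $\sum_j\mu_j*\nu_j$ thus has a positive lower bound on $[-L,L]$. We multiply all the $\nu_j$ by a large constant. ∎

Applying Lemma 1 to the first family of Property 3, and then Property 2, gives the next statement.

**Property 4.** *Assume (C1) and (C2). For every sufficiently large $L$, there is a loop $U_b\in L^\infty(-L,L)$ with $\rho(U_b)\ge1$ almost everywhere.*

### B. Domination of unbounded inputs

A bounded loop cannot dominate an unbounded input. We need a loop that reproduces the singularities of this input. Given $\mathbf s=(s_1,\dots,s_N)\in\mathbb R^N$, $\gamma>0$ and $f\in L^p(\mathbb R)$, define

$$g(t)=\sum_{k\in\mathbb Z^N}e^{-\gamma(|k_1|+\dots+|k_N|)}\,|f(t-k\cdot\mathbf s)|.\tag{14}$$

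This is a majorant in the manner of Rubio de Francia [27]. Almost everywhere, it satisfies

$$g\ge|f|,\qquad\|g\|_p\le\coth^N(\gamma/2)\,\|f\|_p,\qquad|g(t\pm s_l)-g(t)|\le(e^\gamma-1)\,g(t).\tag{15}$$

The last inequality follows by shifting the index $k_l$. No arithmetic condition on the $s_l$ is required.

**Property 5.** *Assume (C1), (C2) and (C3). For every sufficiently large $L$, every $p\in[1,\infty)$ and every $V\in L^p(-L,L;\mathbb R^m)$, there is a loop $U_V\in L^p(-L,L)$ such that*

$$\rho(U_V)\ge|V|\ \text{ a.e.},\qquad\|U_V\|_p\le C\|V\|_p.$$

*The threshold on $L$ depends neither on $p$ nor on $V$.*

*Proof.* Let $(W_\sigma)$ be the second family of Property 3. Apply Lemma 1 to $\mu_\sigma=U_\sigma^{\rm a}$, and double the resulting $\nu_j$. Then $\rho(\sum_jU_j^{\rm a}*\nu_j)\ge2$ on $[-L,L]$.

Let $s_1,\dots,s_N$ be the positions of the atoms of the $U_j$, $j\in J$, and let

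$$M=\sum_{j,l}|U_j(\{s_l\})|\,\|\nu_j\|_\infty.$$

Choose $\gamma>0$ with $M(e^\gamma-1)\le1$. Let $g$ be given by (14), where $f$ is $V$ extended by zero.

Each $W_j*(\nu_jg)$ vanishes outside $[-L,L]$. By Property 2, $\sum_jU_j*(\nu_jg)$ is a loop. By (15), its atomic contribution satisfies

$$\Big|\sum_jU_j^{\rm a}*(\nu_jg)-g\sum_jU_j^{\rm a}*\nu_j\Big|\le M(e^\gamma-1)\,g\le g.$$

The margin of this contribution is therefore at least $2g-g\ge|V|$ on $[-L,L]$. Since the densities $U_j^{\rm c}$ are bounded, the other contribution satisfies

$$\Big\|\sum_jU_j^{\rm c}*(\nu_jg)\Big\|_\infty\le C\|g\|_{L^1(-L,L)}\le C_1\|V\|_p.$$

It is compensated by the loop $U_b$ of Property 4. We may take

$$U_V=\sum_{j\in J}U_j*(\nu_jg)+C_1\|V\|_p\,U_b.\tag{16}$$

The norm estimate follows from (15). ∎

### C. Constrained exact controllability

We can now combine these properties.

**Theorem 1.** *Let $1\le p\le\infty$, and let (1)–(3) be controllable in $L^p$ in time $T_0$. Assume (C1) and (C2), and also (C3) if $p<\infty$. There is a time $T_1$ such that, for every $T\ge\max(T_0,T_1)$, any $w^0,w^1\in\mathcal X_p$ are connected in time $T$ by a $\mathcal C$-valued input with*

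$$\|U\|_p\le C\big(\|w^0\|_{\mathcal X_p}+\|w^1\|_{\mathcal X_p}\big).$$

*The time $T_1$ is the same for all finite $p$.*

*Proof.* We work on $[-L,L]$ with $L=T/2$, and we take $T_1$ so large that Property 4 applies, as well as Property 5 if $p<\infty$. The system is controllable in time $T$, since we may first wait with zero input. By the open mapping theorem, there is an unconstrained control $V$ from $w^0$ to $w^1$ that satisfies the announced estimate.

Set $U=V+\|V\|_\infty U_b$ if $p=\infty$, and $U=V+U_V$ otherwise. The added term is a loop, so $U$ also steers $w^0$ to $w^1$. Its margin satisfies $\rho(U)\ge-|V|+|V|=0$. ∎

## V. Necessity and controllability criterion

### A. Real eigenvectors and boundary couplings

**Property 6.** *If (C1) fails, there is an open half-space of $\mathcal X_p$ none of whose states can be steered to zero by a $\mathcal C$-valued input.*

*Proof.* By Lemma 2, there are $\sigma\in\mathbb R$ and $(\xi,\zeta)\ne0$ with $(\xi^T,\zeta^T)\Delta(\sigma)=0$ and $B^T\xi+G^T\zeta\in\mathcal C^\circ$. Setting $\xi'=K^T\xi+E^T\zeta$, the first relation reads

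$$\Pi_+\xi-\Pi_-\xi'=\Phi(\sigma)^T(\Pi_+\xi'-\Pi_-\xi),\qquad H^T\xi+A^T\zeta=\sigma\zeta.$$

Let $\psi$ solve $\psi'=(\sigma\,\mathrm{Id}-\Sigma^T)\Lambda^{-1}\psi$ with $\psi(1)=\Pi_+\xi'-\Pi_-\xi$. The product of $\psi^T$ with the fundamental matrix is constant in $x$, so $\psi(0)=\Pi_+\xi-\Pi_-\xi'$. In particular, $\psi=0$ implies $\xi=0$. The functional

$$\ell(w)=\int_0^1\psi^T\Lambda^{-1}y\,dx+\zeta^TX$$

is therefore nonzero. An integration by parts gives

$$\frac d{dt}\ell(w)=\sigma\int_0^1\psi^T\Lambda^{-1}y\,dx+\xi^Ty^{\rm in}-\xi'^Ty^{\rm out}+\zeta^T\dot X=\sigma\ell(w)+(B^T\xi+G^T\zeta)^TU.$$

Hence $e^{-\sigma t}\ell(w(t))$ is nonincreasing, and no state with $\ell(w^0)<0$ reaches zero. ∎

**Property 7.** *If (C2) fails, some bounded state cannot be reached in positive time by a $\mathcal C$-valued input, whatever the initial state.*

*Proof.* By Lemma 2, there is $\xi\ne0$ with $K^T\xi=0$ and $B^T\xi\in\mathcal C^\circ$. By (2), $\xi^Ty^{\rm in}(t)\le\xi^THX(t)$. Suppose that $y(T,\cdot)\equiv\xi$ and $X(T)=0$. For small $h$, we integrate (1) along the characteristics that enter during $(T-h,T)$ and average. This gives

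$$\Big|\xi_i-\frac1h\int_{T-h}^Ty_i^{\rm in}\,dt\Big|\le C\sup_{t\le T}\int_{\{\theta_i\le h\}}|y(t,x)|\,dx.$$

The right-hand side tends to zero with $h$, because $\{y(t,\cdot)\}_{t\le T}$ is compact in $L^1$. Since $X$ is continuous, we obtain $|\xi|^2\le\xi^THX(T)=0$, a contradiction. ∎

### B. Obstruction due to the principal part

**Property 8.** *Let $p<\infty$. If (C3) fails, the states that can be steered to zero in finite time by a $\mathcal C$-valued $L^p$ input form a meagre subset of $\mathcal X_p$.*

*Proof.* By Lemma 2, there are $\sigma\in\mathbb R$ and $\xi\ne0$ with $\xi^TK=\xi^Te^{\sigma\tau}$ and $B^T\xi\in\mathcal C^\circ$. For an integer $T$, let $\mathcal N_T$ be the set of states of norm at most $T$ that are steered to zero at time $T$ by a $\mathcal C$-valued input with $\|U\|_p\le T$. It suffices to show that each $\mathcal N_T$ is nowhere dense. Below, the constants depend on $T$, but not on $w^0\in\mathcal N_T$ or on the parameters $\gamma$ and $\epsilon$.

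Let $w^0\in\mathcal N_T$, and extend the trajectory and the input by zero after time $T$. Define $a_i$ on $(-\tau_i,\infty)$ by

$$a_i(-\theta_i(x))=y_i^0(x),\qquad a_i(t)=y_i^{\rm in}(t)\quad(t>0).$$

By (4), $\|a_i\|_p\le C$ and $|X|\le C$. By Lemma 4 in the Appendix, $|y_i^{\rm out}(t)-a_i(t-\tau_i)|\le C$. Multiplying (2) by $\xi^T$ and using $\xi^TBU\le0$, we obtain

$$\sum_i\xi_i\big(a_i(t)-e^{\sigma\tau_i}a_i(t-\tau_i)\big)\le C\qquad\text{for a.e. }t>0.\tag{17}$$

The left-hand side vanishes for $t>T+\max_i\tau_i$.

Let $g$ be given by (14) with $\mathbf s=(\tau_1,\dots,\tau_n)$, $\gamma\le1$ and $f=\mathbf 1_{[0,\epsilon]}$, where $\epsilon<\min_i\tau_i$. Define a linear functional on $\mathcal X_p$ by

$$\ell_g(w^0)=-\sum_i\xi_i\int_{-\tau_i}^0e^{-\sigma t}g(t+\tau_i)\,a_i(t)\,dt.$$

We multiply (17) by $e^{-\sigma t}g(t)$, integrate over $t>0$ and shift the delayed terms. With $q$ the conjugate exponent of $p$, (15) gives

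$$\begin{aligned}\ell_g(w^0)&\le C\|g\|_1+\sum_i\xi_i\int_0^Te^{-\sigma t}\big(g(t+\tau_i)-g(t)\big)a_i(t)\,dt\\&\le C\|g\|_1+C\gamma\|g\|_{L^q(0,T)}.\end{aligned}\tag{18}$$

Fix $i$ with $\xi_i\ne0$. The norm of $\ell_g$ satisfies

$$C\|\ell_g\|\ge\|g\|_{L^q(0,\tau_i)}\ge\epsilon^{1/q}.$$

Since $g(t+\tau_i)\le e\,g(t)$, we also have $\|g\|_{L^q(0,T)}\le C\|g\|_{L^q(0,\tau_i)}$. Finally, $\|g\|_1=\epsilon\coth^n(\gamma/2)$.

Choose $\gamma_j\to0$, and then $\epsilon_j$ such that $\epsilon_j^{1/p}\coth^n(\gamma_j/2)\to0$. This is where $p<\infty$ is needed. The corresponding weights $g_j$ satisfy $\|g_j\|_1/\|\ell_{g_j}\|\to0$. By (18), the functionals $\ell_j=\ell_{g_j}/\|\ell_{g_j}\|$ satisfy

$$\limsup_j\ \sup_{\mathcal N_T}\ell_j\le0.$$

Moreover, $|\ell_g(w)|\le C\|g\|_1\|w\|_{\mathcal X_\infty}$. Hence $\ell_j(w)\to0$ for bounded $w$, and for every $w\in\mathcal X_p$ by density. If the closure of $\mathcal N_T$ contained a ball of center $w^*$ and radius $r>0$, we would have $\sup_{\mathcal N_T}\ell_j\ge\ell_j(w^*)+r\to r$. This is a contradiction. ∎

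### C. Controllability criterion

Theorem 1, Properties 6–8 and Baire's theorem give the main result.

**Theorem 2.** *Let Assumptions 1 and 2 hold.*

1. *For $1\le p<\infty$, the system (1)–(3) is $\mathcal C$-controllable in $L^p$ if and only if it is controllable in $L^p$ and (C1), (C2) and (C3) hold.*
2. *The system is $\mathcal C$-controllable in $L^\infty$ if and only if it is controllable in $L^\infty$ and (C1) and (C2) hold.*

**Remark 1.** Properties 6–8 exclude all control times at once. Allowing the time to depend on the two states therefore does not weaken conditions (C1)–(C3).

### D. Convex input sets and semilinear terms

Let $\Omega\subset\mathbb R^m$ be a convex set with nonempty interior that contains $0$ as a boundary point, for instance $[0,1]^m$. Let $\mathcal C$ be the closure of $\mathbb R_+\Omega$. We add a term $f_1(x,y)$ to (1), and terms $f_2,f_3$ depending on $(y^{\rm out},X,U)$ to (2) and (3). These terms vanish at the origin, and their Lipschitz constants on the ball of radius $r$ tend to zero with $r$, uniformly in $x$.

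**Theorem 3.** *Under Assumption 1, the following statements are equivalent.*

1. *There are $T$ and $C$ such that any sufficiently small $w^0,w^1\in\mathcal X_\infty$ are connected in time $T$, for the semilinear system, by an $\Omega$-valued input with $\|U\|_\infty\le C(\|w^0\|+\|w^1\|)$.*
2. *The linear system (1)–(3) is controllable in $L^\infty$, and (C1) and (C2) hold.*

*Proof.* We treat the $f_j$ as source terms in (4) and apply the contraction principle. For small data in $L^\infty$, this gives

$$w(T)=\mathcal E(w^0,U)+\mathcal R(w^0,U).$$

Here $\mathcal E$ is the end-point map of the linear system, $\mathcal R(0,0)=0$, and the Lipschitz constant of $\mathcal R$ on the ball of radius $r$ tends to zero with $r$.

Assume statement 1, and apply it to $\epsilon w^0$ and $\epsilon w^1$. The inputs $U_\epsilon/\epsilon$ are bounded and $\mathcal C$-valued, and $\mathcal E(w^0,U_\epsilon/\epsilon)\to w^1$. Any weak limit in $L^2$ is a bounded $\mathcal C$-valued input that steers the linear system from $w^0$ to $w^1$. Theorem 2 gives statement 2.

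Assume statement 2. Take $T$ large, and let $U_b$ be the loop of Property 4, shifted to $[0,T]$. The set

$$Q=\{v:\ \rho(v)\ge1/2,\ |v|\le\|U_b\|_\infty+1\}$$

is a compact subset of $\mathrm{int}\,\mathcal C$, which is the increasing union of the open sets $t\,\mathrm{int}\,\Omega$, $t>0$. Hence $hQ\subset\Omega$ for small $h>0$.

By the open mapping theorem, every state $e$ can be written as $\mathcal E(0,V)$ with $\|V\|_\infty\le M\|e\|$. Let

$$h=8M(1+\|\mathcal E\|)(\|w^0\|+\|w^1\|).$$

We use Graves' iteration [28]. Start from $V_0=0$, and obtain $V_{k+1}$ by adding to $V_k$ such a preimage of

$$e_k=w^1-\mathcal E(w^0,V_k)-\mathcal R(w^0,hU_b+V_k).$$

For small data, $\|e_0\|\le h/(4M)$. By induction, $\|e_{k+1}\|\le\|e_k\|/2$ and $\|V_k\|_\infty\le h/2$. The sequence converges to some $V$. Since $\mathcal E(0,U_b)=0$, the input $hU_b+V$ steers $w^0$ to $w^1$, and it takes its values in $hQ\subset\Omega$. ∎

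## VI. Examples

In the three examples, $\mathcal C=\mathbb R_+$. For a string with displacement $u$, we use the variables $y_1=\partial_tu-\partial_xu$ and $y_2=\partial_tu+\partial_xu$, whose speeds are $1$ and $-1$.

### A. String attached by a spring

For $\kappa>0$, consider

$$\partial_t^2u=\partial_x^2u,\qquad\partial_xu(t,0)=\kappa u(t,0),\qquad\partial_xu(t,1)=U(t)\ge0.$$

With $X=u(\cdot,0)$, we have

$$y_1^{\rm in}=y_2^{\rm out}-2\kappa X,\qquad y_2^{\rm in}=y_1^{\rm out}+2U,\qquad\dot X=y_2^{\rm out}-\kappa X.$$

The space $\mathcal X_p$ corresponds to $(u,\partial_tu)\in W^{1,p}\times L^p$.

Every $X\in W^{1,p}(-1,T+1)$ defines a trajectory through $y_1=(\dot X-\kappa X)(t-x)$ and $y_2=(\dot X+\kappa X)(t+x)$. The initial and final states prescribe $X$ only on $[-1,1]$ and $[T-1,T+1]$. By interpolating between these intervals, the system is controllable in every $L^p$ for $T>2$.

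A real eigenvalue $\sigma$ with mode shape $\varphi$ would satisfy

$$\sigma^2\|\varphi\|_2^2+\|\varphi'\|_2^2+\kappa\varphi(0)^2=0,$$

which forces $\varphi=0$. Thus (C1) holds, and so does (C2). However, $\det(\mathrm{Id}-Ke^{-\sigma\tau})=1-e^{-2\sigma}$ vanishes at $\sigma=0$.

The string is therefore $\mathbb R_+$-controllable in $W^{1,\infty}\times L^\infty$. In the energy space, the states that can be brought to rest form a meagre set. This shows that **Brammer's test is not sufficient in the energy space**.

### B. Clamped string with damping

Consider now

$$\partial_t^2u+2\alpha\,\partial_tu=\partial_x^2u,\qquad u(t,0)=0,\qquad\partial_xu(t,1)=U(t)\ge0.$$

This system is controllable in $L^2$ in time $2$ [3], [7]. After the normalization of Assumption 1, the matrix $K$ is invertible and

$$\det(\mathrm{Id}-Ke^{-\sigma\tau})=1+e^{-2\alpha-2\sigma}>0.$$

The eigenvalues solve $s^2+2\alpha s+(k+\frac12)^2\pi^2=0$, $k\ge0$. By Theorem 2, all finite-energy states can be connected by nonnegative forces if and only if $|\alpha|<\pi/2$.

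### C. Incommensurate delays

Take $\Sigma=0$, $d=0$ and

$$y_1^{\rm in}=y_1^{\rm out}-y_2^{\rm out}+U,\qquad y_2^{\rm in}=y_1^{\rm out}.$$

The input prescribes the signal that enters two delay lines in series, so the system is controllable in every $L^p$. The matrix $K$ is invertible. With $z_i=e^{-\sigma\tau_i}$, we have

$$\det(\mathrm{Id}-Ke^{-\sigma\tau})=1-z_1+z_1z_2.$$

This is positive for every real $\sigma$, since $z_1\le1$ for $\sigma\ge0$ and $z_2>1$ for $\sigma<0$. Conditions (C1) and (C3) coincide here, so the system is $\mathbb R_+$-controllable in every $L^p$, for all $\tau_1,\tau_2$.

As a polynomial, however, $1-z_1+z_1z_2$ vanishes at $(2,1/2)$. It has no nonzero multiple with nonnegative coefficients. If $\tau_1/\tau_2$ is irrational, no nonzero finite combination of shifts of $\delta_0-\delta_{\tau_1}+\delta_{\tau_1+\tau_2}$ is nonnegative. This explains why the infinite series (14) is used in the design.

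## VII. Conclusion and perspectives

We have determined when a controllable network of hyperbolic PDEs and ODEs remains exactly controllable with inputs restricted to a convex cone. For bounded states, the answer depends on the real eigenvectors and on the boundary couplings. For states in $L^p$ with $p<\infty$, it also depends on the real characteristic roots of the principal part. When the conditions hold, an admissible control is obtained by adding an explicit loop to any unconstrained control.

Several questions are not settled here. We do not determine the minimal control time. When (C2) fails, (C1) remains necessary for null controllability, as does (C3) if $p<\infty$, but we have no complete criterion. Couplings between components whose speeds meet are excluded by Assumption 1. Quasilinear systems and time-invariant feedback laws with values in $\mathcal C$ also remain to be studied.

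## Appendix: Technical lemmas

**Lemma 2.** *Let $N\in\mathbb R^{r\times r}$ and $M\in\mathbb R^{r\times m}$. We have $\mathrm{Ran}\,N+M\mathcal C\ne\mathbb R^r$ if and only if there is $\xi\ne0$ with $\xi^TN=0$ and $M^T\xi\in\mathcal C^\circ$. If $\mathrm{Ran}\,N+M\mathcal C=\mathbb R^r$, then $[N\ \ M]$ has rank $r$, and $Mv\in\mathrm{Ran}\,N$ for some $v\in\mathrm{int}\,\mathcal C$.*

*Proof.* A convex cone differs from $\mathbb R^r$ if and only if it lies in a half-space $\{\xi^Tz\le0\}$, $\xi\ne0$. This gives the first claim. In the second claim, the rank condition is immediate. Take $v_0\in\mathrm{int}\,\mathcal C$, write $-Mv_0=Nz+Mv_1$ with $v_1\in\mathcal C$, and set $v=v_0+v_1$. ∎

**Lemma 3.** *Let $P$ be a matrix over a commutative unital real algebra, and let $\chi$ be a unital homomorphism from this algebra to $\mathbb R$. Assume that $\chi(P)$ has full row rank. For every $\omega\in\ker\chi(P)$, there is $W$ with $PW=0$ and $\chi(W)=\omega$, whose entries are real linear combinations of the maximal minors of $P$.*

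*Proof.* Choose a set $I$ of columns such that $P_I$ is square and $\beta=\chi(\det P_I)\ne0$. Define

$$W_{I^c}=\beta^{-1}(\det P_I)\,\omega_{I^c},\qquad W_I=-\beta^{-1}\mathrm{adj}(P_I)\,P_{I^c}\,\omega_{I^c}.$$

Then $PW=0$. By Cramer's rule, the entries of $\mathrm{adj}(P_I)P_{I^c}$ are maximal minors of $P$, up to signs. The vectors $\chi(W)$ and $\omega$ belong to $\ker\chi(P)$ and agree on $I^c$. They are equal because $\chi(P_I)$ is invertible. ∎

**Lemma 4.** *Consider a solution of (1)–(3) on $[0,T]$, and define $a_i$ as in the proof of Property 8. For almost every $t\in(0,T)$,*

$$|y_i^{\rm out}(t)-a_i(t-\tau_i)|\le C\big(\|w^0\|_{\mathcal X_1}+\|U\|_1\big).$$

*Proof.* For $s\in(-\tau_i,T)$, let $\Gamma_i(s)$ be the part of the characteristic $t-\theta_i(x)=s$ contained in $[0,T]\times[0,1]$. The component $y_i$ starts on it with the value $a_i(s)$. Along this curve, we therefore have

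$$|y_i-a_i(s)|\le r_i(s):=\int_{\Gamma_i(s)}|(\Sigma y)_i|\,dt.$$

Set $b_j=|a_j|+r_j$. Then $|y_j(t,x)|\le b_j(t-\theta_j(x))$ almost everywhere. By Fubini's theorem and (4), $\|b_j\|_1\le C(\|w^0\|_{\mathcal X_1}+\|U\|_1)$.

Suppose that $\Sigma_{ij}\ne0$. Along $\Gamma_i(s)$, the time derivative of $t-\theta_j(x)$ is $1-\lambda_i/\lambda_j$. By Assumption 1, it has a constant sign and is bounded away from zero. A change of variables gives $\int_{\Gamma_i(s)}|y_j|\,dt\le C\|b_j\|_1$ for almost every $s$. Summing over $j$ bounds $r_i(s)$, and we take $s=t-\tau_i$. ∎
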